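\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\herm}{{\mathsf H}}

\title{Semi-definite relaxation attains the maximum likelihood threshold\\ in large MIMO systems: from a complexity fixed point to single bits}
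\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Semi-definite relaxation (SDR) has been used for twenty-five years to detect bits sent through a multi-antenna channel, because in simulations it performs almost as well as maximum likelihood. Whether this persists in large systems has remained open. On square channels the box relaxation is known to lose $3$~dB, and SDR is in general not tight, so that certifying the transmitted vector cannot decide the question.

We prove that SDR loses nothing to first order. Consider BPSK over a real Gaussian channel, or QPSK over a complex one, with $n$ inputs, at least $(1-o(1))n$ outputs and signal-to-noise ratio $\sigma^{-2}$. For $1\ll\sigma^{-2}\ll n$, the bit error probability of SDR with sign rounding is $\exp(-(1+o(1))/(2\sigma^2))$, which is optimal. All bits are recovered when $\sigma^{-2}\ge(2+\eta)\log n$, while every detector fails when $\sigma^{-2}\le(2-\eta)\log n$. The proof starts from the fixed point and curvature analysis of SDP estimators of Chr\'etien, Cucuringu, Lecu\'e and Neirac, and turns it into a statement about each coordinate.
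\end{abstract}

\tableofcontents

\section{Introduction}

Recovering a vector of bits from a noisy linear measurement is the basic task of a multi-antenna (MIMO) receiver. It is also one of the best known uses of Semi-Definite Programming (SDP) in signal processing \cite{LMSYZ}. This paper determines the error exponent and the exact recovery threshold of the SDP detector in large systems. We first review what is known and then define the model. Throughout, $n$ and $m$ are the numbers of inputs and outputs, and $\sigma^{-2}$ is the received signal-to-noise ratio per bit.

\subsection{Historical background}

\subsubsection{Early history}
Maximum likelihood (ML) detection is a least squares problem on the hypercube, which is NP-hard in the worst case \cite{Verdu}. Following Goemans and Williamson \cite{GW}, Tan and Rasmussen \cite{TR} and Ma, Davidson, Wong, Luo and Ching \cite{MDWLC} replaced it by its semi-definite relaxation (SDR). They observed error rates very close to those of ML, and explaining this observation became a line of research of its own.

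\subsubsection{Guarantees for the relaxation}
Three kinds of results are available. The first gives conditions under which the relaxation is tight \cite{JMO,So,LLZZ}. On square channels, these require a signal-to-noise ratio polynomial in $n$. The second bounds the ratio between the objective value of the rounded solution and the optimal one \cite{KL,So}. The third is the theorem of Jald\'en and Ottersten \cite{JO}: for real channels of \emph{fixed} size with $m\ge n$, SDR has the same diversity order as ML when $\sigma\to0$. None of them gives the error exponent or the recovery threshold as $n$ grows.

\subsubsection{Other detectors in large systems}
For ML, interference between bits is asymptotically harmless \cite{TV}, and on square channels all bits are recovered from $\sigma^{-2}\approx2\log n$ on \cite{HHDAX}. The convex detector that is well understood is the box relaxation, which replaces $\{-1,1\}^n$ by $[-1,1]^n$. For real channels with $m/n\to\delta>1/2$, Thrampoulidis, Xu and Hassibi \cite{TXH} showed that its error exponent is the optimal one multiplied by $1-1/(2\delta)$. Hu and Lu \cite{HL} found its recovery threshold, which is $4\log n$ when $\delta=1$.

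Iterative detectors form a separate line of work. Message passing is analysed in \cite{JGMS}. A recent preprint of Papailiopoulos \cite{Pap}, which we quote from memory and do not use, reaches $2\log n$ on real square channels by greedy bit flips started from a linear estimate. The question treated here concerns the relaxation itself, with no local search. To our knowledge, no convex relaxation was known to reach the ML threshold on square channels.

\subsection{Mathematical formulation of the problem}
Let $\F$ be $\R$ or $\mathbb C$, let $\beta\in\{1,2\}$ be its real dimension, and put $N=\beta n$ and $M=\beta m$. We identify $\F^n$ with $\R^N$ and $\F^m$ with $\R^M$. For vectors and matrices we write $\inr{A,B}=\operatorname{Re}\operatorname{Tr}(A^\herm B)$ and $\norm A^2=\inr{A,A}$. We observe $H\in\F^{m\times n}$ and
\begin{equation}\label{eq:model}
y=Hx^\star+\sigma w,\qquad x^\star\in\{-1,1\}^N .
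\end{equation}
The columns $h_1,\dots,h_n$ of $H$ have law $\cN(0,I_M/M)$, the noise $w$ has law $\cN(0,I_M)$, and all are independent. For $\F=\R$ this is BPSK. For $\F=\mathbb C$ it is QPSK over an i.i.d.\ Rayleigh channel.

We call $k\in[n]$ a \emph{symbol} and $l\in[N]$ a \emph{bit}. Seen as a real $M\times N$ matrix, $H$ has transpose $H^\top$ and columns $H_l$. If bit $l$ belongs to symbol $k$, then $H_l$ is $h_k$ or $\iota h_k$, where $\iota^2=-1$. The SDR detector computes
\begin{equation}\label{eq:sdr}
(\hat x,\hat X)\in\operatorname*{argmin}\Big\{\inr{H^\top H,X}-2\inr{y,Hx}\ :\ x\in\R^N,\ X\succeq xx^\top,\ X_{ll}=1\ \ \forall l\Big\}
\end{equation}
and returns the signs of $\hat x$. We say that \emph{bit $l$ is wrong} if $\hat x_lx^\star_l\le0$ for some minimizer.

\subsection{Goal of the paper}
We show that, for $m\ge(1-o(1))n$, each bit of SDR is wrong essentially no more often than if all the other bits were known (Theorem~\ref{th:main} and Corollary~\ref{cor:main}).

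The starting point is the method of Chr\'etien, Cucuringu, Lecu\'e and Neirac \cite{CCLN}. It views an SDP estimator as an empirical risk minimizer with a linear loss, and bounds its error by a localized complexity fixed point, computed from the curvature of the excess risk. This controls the error summed over all bits, and we add a step that passes to one bit. The idea is to restrict the program to the localized set. Its value then depends on any one column of $H$ through a concave function whose Lipschitz constant is set by the fixed point. Gaussian concentration then replaces the stability estimates for the minimizer on which leave-one-out arguments usually rest \cite{EK,HL}.

The closest result in spirit is due to Fei and Chen \cite{FC}, who showed that SDP attains the Bayes error exponent in $\mathbb Z_2$ synchronization and in two-community block models. There the excess risk dominates the $\ell_1$ error. On a square channel it does not, because $H$ is nearly singular. Studying one vector of an SDP solution in the field of the others is the viewpoint of the cavity method, used non-rigorously for synchronization in \cite{JMR}.

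\section{Main general results: from a fixed point to single bits}\label{sec:general}

Multiplying a column of $H$ by $\pm1$, or by $\pm\iota$ in the complex case, preserves the law of $H$. It acts on \eqref{eq:sdr} by a signed permutation of the bits. We therefore assume from now on that $x^\star=\mathbf 1$.

A feasible pair $(x,X)$ is given by unit row vectors $v_0=(1,0,\dots,0),v_1,\dots,v_N$ in $\R^{1+N}$, through $x_l=\inr{v_l,v_0}$ and $X_{ll'}=\inr{v_l,v_{l'}}$. Let $D$ be the matrix with rows $d_l=v_l-v_0$, and let $\cD$ be the set of all such matrices. Put
\[
e=e(D)=\mathbf 1-x=-Dv_0^\top,\qquad\text{so that}\qquad e_l=\norm{d_l}^2/2\in[0,2].
\]
Up to an additive constant, the objective of \eqref{eq:sdr} is $\norm{HD-\sigma wv_0}^2$. Hence SDR minimizes over $\cD$ the function
\begin{equation}\label{eq:loss}
\cL(D)=\norm{HD}^2+2\sigma\inr{\gamma,e},\qquad \gamma=H^\top w .
\end{equation}
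The oracle is $D=0$, and the excess risk given $H$ is $\norm{HD}^2$. We write $\hat D$ for a minimizer and $\hat e=e(\hat D)$. The following two notions are those of \cite{CCLN} in our setting.

\begin{Definition}
For $r>0$, let $\cF(r)$ be the event
\[
\sup_{D\in\cD:\ \norm{HD}^2\le r}\ -2\sigma\inr{\gamma,e}\ \le\ r/2 .
\]
The \emph{complexity fixed point} is $r^*(\Delta)=\inf\{r>0:\P[\cF(r)]\ge1-\Delta\}$. For $b\ge1$, the \emph{curvature event} $\cC(b)$ is the event that $\norm e\le b\norm{HD}$ for all $D\in\cD$.
\end{Definition}

\begin{Lemma}[Localization, after Theorem 1 of \cite{CCLN}]\label{lem:loc}
On $\cF(r)$, every minimizer satisfies $\norm{H\hat D}^2\le r$.
\end{Lemma}
\begin{proof}
Both terms of \eqref{eq:loss} are affine in $(x,X)$ and vanish at the oracle, and the feasible set of \eqref{eq:sdr} is convex. Suppose that $\norm{H\hat D}^2>r$. Then the segment from the oracle to the minimizer contains a point of excess risk $r$, and at this point $\cL\ge r/2>0$. So $\cL(\hat D)>0=\cL(0)$, a contradiction.
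\end{proof}

The benchmark for bit $l$ is the statistic
\begin{equation}\label{eq:genie}
u_l=\norm{H_l}^2+\sigma\inr{H_l,w}.
\end{equation}
A receiver that is told all the other bits errs exactly when $u_l<0$. Our general result says that SDR almost follows this receiver as soon as the fixed point is small compared with $\sigma^2n$.

\begin{Theorem}\label{th:general}
Let $b\ge1$. There exist $\kappa_0,C_0>0$, depending only on $b$, such that for every $\kappa\in(0,\kappa_0]$ there are $c,C>0$ with the following property. If $m\ge n/2$ and $\sigma\le\kappa/(24b)$, then for every bit $l$,
\[
\P\Big[\cC(b)\cap\cF(\kappa^2\sigma^2n)\cap\{\text{bit $l$ is wrong}\}\cap\{u_l>C_0\sqrt\kappa\}\Big]\le C\big(e^{-1/\sigma^2}+e^{-cn}\big).
\]
\end{Theorem}

\noindent\textbf{Proof of Theorem~\ref{th:general}.}
The constants $C_1,C_2,\dots$ depend only on $b$, and we take $\kappa_0\le1/100$. Let $\Omega_0=\cC(b)\cap\cF(\kappa^2\sigma^2n)$. By Lemma~\ref{lem:loc}, on $\Omega_0$ every minimizer satisfies
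\begin{equation}\label{eq:macro}
\norm{H\hat D}\le\kappa\sigma\sqrt n,\qquad\norm{\hat e}\le b\kappa\sigma\sqrt n .
\end{equation}
A wrong bit has $\hat e_l\ge1$, so we may assume that $b\kappa\sigma\sqrt n\ge1$. We set
\[
L=13b\kappa\sigma\sqrt n\ \ge\ \kappa\sigma\sqrt n+12 .
\]

\medskip\noindent\emph{Step 1: leaving two symbols out.}
For a symbol $k$, let $\zeta_k\in\F^{1+N}$ be the row $d$ of its bit if $\F=\R$, and $d+\iota d'$ for its two bits if $\F=\mathbb C$. Then $HD=\sum_kh_k\zeta_k$ and $\norm{\zeta_k}\le3$. We write $\zeta_k=(\alpha_k,\xi_k)$, where $\alpha_k$ is the coordinate along $v_0$. A row $\zeta$ is \emph{admissible} if it arises in this way from unit vectors.

Let $i$ be the symbol containing bit $l$, and fix another symbol $j$. Let $H'$ and $D'$ be $H$ and $D$ with the symbols $i,j$ removed. Put $B_w=-\sigma wv_0$. For $B\in\F^{m\times(1+N)}$, define the value of the localized program and the associated \emph{gain} by
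\[
\cA(B)=\min\big\{\norm{H'D'}^2+2\inr{H'D',B}:\ \norm{H'D'}\le L\big\},\qquad
\cG(B)=\cA(B_w)-\cA(B_w+B).
\]
The minimum is over matrices $D'$ with admissible rows. The function $\cA$ depends only on $H'$, and it is concave and $2L$-Lipschitz. The gain $\cG$ is convex and $\cG(0)=0$. Moreover, $\cG(BO)=\cG(B)$ for every real orthogonal matrix $O$ fixing $v_0$.

With $B=h_i\zeta_i+h_j\zeta_j$, expanding \eqref{eq:loss} gives
\[
\cL(D)=\norm{H'D'}^2+2\inr{H'D',B_w+B}+2\sum_{l'\in i\cup j}e_{l'}u_{l'}+2\inr{h_i\zeta_i,h_j\zeta_j},
\]
where the sum is over the bits of $i$ and $j$. Define
\[
J(\zeta_i,\zeta_j)=2\sum_{l'\in i\cup j}e_{l'}u_{l'}-\cG(h_i\zeta_i+h_j\zeta_j).
\]
Suppose that $\Omega_0$ holds and that
\begin{equation}\label{eq:basic}
\norm{h_i},\norm{h_j}\le2,\qquad|h_i^\herm h_j|\le\kappa,\qquad|u_{l'}|\le7\ \text{ for }l'\in i\cup j .
\end{equation}
Then $\norm{H'\hat D'}\le\kappa\sigma\sqrt n+12\le L$, so $\hat D'$ lies in the localized set. Any admissible pair, completed by any $D'$ of this set, is feasible. The last term in the expansion of $\cL$ is at most $18\kappa$ in absolute value. The optimality of $\hat D$ therefore gives
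\begin{equation}\label{eq:opt}
J(\hat\zeta_i,\hat\zeta_j)\le J(\zeta_i,\zeta_j)+36\kappa\qquad\text{for all admissible }\zeta_i,\zeta_j .
\end{equation}

\medskip\noindent\emph{Step 2: the gain does not see the direction $v_0$.}
We regard $\F^\beta$ as the first $\beta$ coordinates of $\F^N$, and let
\[
\cK=\{\xi\in\F^\beta:\norm{\operatorname{Re}\xi}\le1,\ \norm{\operatorname{Im}\xi}\le1\}.
\]
This convex body contains the unit ball. Every admissible row has $\xi\in\cK$ after a real rotation fixing $v_0$. Conversely, for each $\xi\in\cK$ we can fix $\alpha_\xi$ such that $(\alpha_\xi,\xi)$ is admissible.

For $\xi\in\F^\beta$, define the mean gain
\[
g(\xi)=\E\big[\cG\big(h\,(0,\xi)\big)\,\big|\,H',w\big],
\]
where $h\sim\cN(0,I_M/M)$ is independent of $(H',w)$. The function $g$ is convex and even, and $g(0)=0$. In particular $g\ge0$. The next lemma is proved in Section~\ref{sec:annex}.

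\begin{Lemma}\label{lem:cavity}
Let $\alpha\in\F$ and $\xi\in\F^\beta$ be deterministic, with $|\alpha|,\norm\xi\le6$. Let $h\sim\cN(0,I_M/M)$ be independent of $(H',w)$. With probability at least $1-3e^{-1/\sigma^2}-e^{-M/2}$,
\begin{equation}\label{eq:cavity}
\big|\cG\big(h\,(\alpha,\xi)\big)-g(\xi)\big|\le C_1\kappa .
\end{equation}
\end{Lemma}

We need a uniform version. Fix a finite set $\mathcal V\subset\cK$ whose convex hull contains $0.95\,\cK$, and put
\[
\Gamma=\max_{\xi\in\mathcal V}g(\sqrt2\,\xi).
\]
At this stage we have no bound on the random variable $\Gamma$. Since $0.95\sqrt2>1.3$, convexity gives
\begin{equation}\label{eq:g}
0\le g\le\Gamma\text{ on }1.3\,\cK,\qquad g\le\Gamma/1.3\text{ on }\cK,\qquad g\text{ is $10\Gamma$-Lipschitz on }1.2\,\cK .
\end{equation}
Let $\Omega_j$ be the event that \eqref{eq:basic} holds and that \eqref{eq:cavity} holds in the following cases:
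\begin{itemize}
\item for $h\in\{h_i,h_j\}$, at every point of the grid $\kappa\mathbb Z^{\beta+\beta^2}$ with $|\alpha|\le5$ and $\xi\in1.2\,\cK$;
\item for $h=(h_i+h_j)/\sqrt2$, at the points $\sqrt2(\alpha_\xi,\xi)$ with $\xi\in\mathcal V$.
\end{itemize}
The number of these points depends only on $\kappa$. Lemma~\ref{lem:cavity} and standard Gaussian tail bounds give
\begin{equation}\label{eq:Omegaj}
\P[\Omega_j^c]\le C\big(e^{-1/\sigma^2}+e^{-cn}\big).
\end{equation}
We claim that on $\Omega_j$, for $h\in\{h_i,h_j\}$,
\begin{equation}\label{eq:unif}
\big|\cG\big(h\,(\alpha,\xi)\big)-g(\xi)\big|\le C_2\kappa(1+\Gamma)\qquad\text{whenever }|\alpha|\le4,\ \xi\in1.1\,\cK .
\end{equation}
Write $G(p)=\cG(hp)$ for $p=(\alpha,\xi)$. This function is convex. Any point $p$ is a convex combination of the vertices of its grid cube, which lie within distance $\sqrt6\kappa$ of it. With \eqref{eq:g}, this gives the upper bound in \eqref{eq:unif}, also at points within distance $2\sqrt6\kappa$ of the stated region. For the lower bound, take such a vertex $p'$ and use $G(p)\ge2G(p')-G(2p'-p)$. All the points involved have $|\alpha|\le5$ and $\xi\in1.2\,\cK$, because $3\sqrt6\kappa<0.1$.

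\medskip\noindent\emph{Step 3: choosing the second symbol.}
By \eqref{eq:Omegaj} and Markov's inequality, $\Omega_j$ holds for more than $(n-1)/2$ symbols $j\ne i$, except on an event of probability at most $2C(e^{-1/\sigma^2}+e^{-cn})$. We work outside this event and on $\Omega_0$, and we take a minimizer with $\hat x_l\le0$. It remains to show that $u_l\le C_0\sqrt\kappa$.

By \eqref{eq:macro} and the assumption on $\sigma$,
\[
\sum_k\norm{\hat\zeta_k}^2=2\sum_{l'}\hat e_{l'}\le2\sqrt N\,b\kappa\sigma\sqrt n\le\kappa^2n/8 .
\]
So at most $n/8$ symbols have $\norm{\hat\zeta_k}>\kappa$. We can thus choose $j\ne i$ such that $\Omega_j$ holds and $\norm{\hat\zeta_j}\le\kappa$. After rotating the minimizer, we may assume that $\hat\xi_i\in\cK$.

Consider the convex combination
\[
h_i\hat\zeta_i+h_j\hat\zeta_j=\frac1{1+\kappa}\,h_i\big((1+\kappa)\hat\zeta_i\big)+\frac\kappa{1+\kappa}\,h_j\Big(\frac{1+\kappa}\kappa\hat\zeta_j\Big).
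\]
The bound \eqref{eq:unif} applies to both terms, to the second one after a rotation. By convexity of $\cG$ and \eqref{eq:g},
\[
\cG(h_i\hat\zeta_i+h_j\hat\zeta_j)\le g(\hat\xi_i)+16\kappa\Gamma+C_2\kappa(1+\Gamma).
\]
The bits of $j$ contribute at most $7\kappa^2$ in absolute value to the linear part of $J$. Hence
\begin{equation}\label{eq:Jlow}
J(\hat\zeta_i,\hat\zeta_j)\ge2\sum_{l'\in i}\hat e_{l'}u_{l'}-g(\hat\xi_i)-C_3\kappa(1+\Gamma).
\end{equation}

\medskip\noindent\emph{Step 4: the mean gain is bounded.}
Let $\xi\in\mathcal V$ attain $\Gamma$, and use the competitor $\zeta_i=\zeta_j=(\alpha_\xi,\xi)$. The two columns then act as a single Gaussian column with amplitude multiplied by $\sqrt2$:
\[
h_i\zeta_i+h_j\zeta_j=\frac{h_i+h_j}{\sqrt2}\cdot\sqrt2(\alpha_\xi,\xi).
\]
By \eqref{eq:basic}, each symbol contributes at most $56$ in absolute value to the linear part of $J$. So $J(\zeta_i,\zeta_j)\le112-\Gamma+C_1\kappa$. On the other hand, \eqref{eq:g} and \eqref{eq:Jlow} give
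\[
J(\hat\zeta_i,\hat\zeta_j)\ge-56-\Gamma/1.3-C_3\kappa(1+\Gamma).
\]
By \eqref{eq:opt}, we get $0.23\,\Gamma\le168+C_4\kappa(1+\Gamma)$. Hence $\Gamma\le1000$ if $\kappa_0$ is small enough.

\medskip\noindent\emph{Step 5: moving the wrong bit across the equator.}
Let $t=\max(\sqrt\kappa,-\hat x_l)$. We use a second competitor, in which $\zeta_j=0$ and $\zeta_i$ differs from $\hat\zeta_i$ only in the vector of bit $l$. This vector is $(\hat x_l,\sqrt{1-\hat x_l^2}\,\nu)$ for some unit vector $\nu\in\R^\beta$, and we replace it by $(t,\sqrt{1-t^2}\,\nu)$.

If $\hat x_l\le-\sqrt\kappa$, this is a reflection and $\xi_i=\hat\xi_i$. Otherwise $\norm{\xi_i-\hat\xi_i}\le1-\sqrt{1-\kappa}\le\kappa$. In both cases $\xi_i\in\cK$, and $e_l$ decreases by $t-\hat x_l\ge\sqrt\kappa$. By \eqref{eq:g}, \eqref{eq:unif} and Step~4,
\[
J(\zeta_i,0)\le2\sum_{l'\in i}\hat e_{l'}u_{l'}-2(t-\hat x_l)u_l-g(\hat\xi_i)+C_5\kappa .
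\]
Combining this with \eqref{eq:opt} and \eqref{eq:Jlow} yields $2(t-\hat x_l)u_l\le C_6\kappa$. Therefore $u_l\le C_6\sqrt\kappa/2$, and we take $C_0=C_6/2$. \hfill$\square$

\section{Revisiting two results from the detection literature}

This section is not needed for the proofs. It explains why the two earlier approaches stop short of the ML threshold.

\paragraph{Tightness.} By \eqref{eq:loss}, $\cL(D)=\inr{H^\top H+\sigma\operatorname{diag}(\gamma),DD^\top}$. So the oracle is the only minimizer when $\lambda_{\min}(H^\top H)>\sigma\norm\gamma_\infty$, which is the classical condition \cite{JMO,So}. On a square channel $\lambda_{\min}(H^\top H)$ is of order $n^{-2}$, and the condition requires $\sigma^{-2}\gtrsim n^4$.

No refinement of this argument can work near the threshold. Let $m=n$ and $\sigma\sqrt n\to\infty$. Let $\Pi$ be the projection onto $(\F w)^\perp$, and let $v$ be a uniform unit vector in the kernel of $\Pi H$. Given $w$, the vector $v$ is independent of $\gamma$. Hence $\norm{Hv}^2=O_\P(1/n)$, while $\sum_l\gamma_lv_l^2$ is conditionally a centred Gaussian variable with standard deviation at least of order $n^{-1/2}$. So $\norm{Hv}^2+\sigma\sum_l\gamma_lv_l^2<0$ with probability tending to $1/2$. On this event, the unit vectors $(\sqrt{1-\epsilon^2v_l^2},\epsilon v_l,0,\dots,0)$ give $\cL<0$ for small $\epsilon$, and the oracle is not a minimizer.

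\paragraph{The box relaxation.} This detector minimizes $\norm{He}^2+2\sigma\inr{\gamma,e}$ over $e\in[0,2]^N$. Near the oracle the constraint is an orthant, which lets the error fit about half of the coordinates of the noise. The fixed point is then of order $\sigma^2n$, and this accounts for the loss found in \cite{TXH,HL}. In SDR, the numbers $2e_l$ must also be the squared row norms of a matrix $D$ on which $H$ is small. We show in Section~\ref{sec:proof} that such row norms are almost uncorrelated with $\gamma$, so that the fixed point drops to $o(\sigma^2n)$.

\section{Contributions of the paper}

\subsection{Main result for the bit error probability}

\begin{Theorem}\label{th:main}
For every $\eta\in(0,1)$ there exist $\sigma_0,c,C>0$ such that the following holds for both $\F=\R$ and $\F=\mathbb C$. If $m\ge(1-c)n$ and $0<\sigma\le\sigma_0$, then for every $x^\star\in\{-1,1\}^N$ and every bit $l$,
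\[
\P[\text{bit $l$ is wrong}]\le\exp\Big(-\frac{1-\eta}{2\sigma^2}\Big)+Ce^{-cn}.
\]
\end{Theorem}

The bound is non-asymptotic, and $\sigma_0$ does not depend on the size of the system. A second term is unavoidable, since for fixed $m$ the error probability of any detector decays only polynomially in $\sigma$.

\subsection{Optimal exponent and exact recovery threshold}

\begin{Corollary}\label{cor:main}
Let $n\to\infty$ with $\liminf m/n\ge1$, let $x^\star$ be uniform on $\{-1,1\}^N$, and fix $\eta\in(0,1)$.
\begin{enumerate}
\item If $\sigma\to0$ and $\sigma^2n\to\infty$, the bit error probability of SDR is $\exp(-(1+o(1))/(2\sigma^2))$, and no detector has a larger exponent.
\item If $\sigma^{-2}\ge(2+\eta)\log n$, then $\operatorname{sign}(\hat x)=x^\star$ with probability tending to one.
\item If $\sigma^{-2}\le(2-\eta)\log n$, every detector makes at least one error with probability tending to one.
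\end{enumerate}
\end{Corollary}

The lower bounds in the first and third statements are standard, and we include their proofs for completeness. The new content is that SDR meets them. On real square channels it needs half the signal-to-noise ratio required by the box relaxation, which is a gain of $3$~dB.

\section{Proofs of Theorem~\ref{th:main} and Corollary~\ref{cor:main}}\label{sec:proof}

We establish the curvature of the excess risk, bound the fixed point, and then apply Theorem~\ref{th:general}. Bounded values of $n$ are absorbed in the constants $C$, so we assume that $n$ is large.

\subsection{Curvature equation}

A square Gaussian matrix has many directions in which it is almost zero. The next lemma, proved in Section~\ref{sec:annex}, says that all of them look like uniform random vectors.

\begin{Lemma}\label{lem:generic}
For every $\epsilon\in(0,1)$ there exist $a,c,C>0$ such that the following holds. Let $m'\ge(1-c)n$, and let $A\in\F^{m'\times n}$ have independent $\cN(0,I_{\beta m'}/(\beta m'))$ columns.Let $f$ be a fixed $1$-Lipschitz function on the unit sphere of $\R^N$, with mean $\bar f$. With probability at least $1-Ce^{-cn}$,
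\[
|f(v)-\bar f|\le\epsilon+a\norm{Av}\qquad\text{for every unit vector }v .
\]
\end{Lemma}

\begin{Proposition}\label{prop:curv}
There are absolute constants $b\ge1$ and $c,C>0$ such that $\P[\cC(b)]\ge1-Ce^{-cn}$ whenever $m\ge(1-c)n$.
\end{Proposition}
\begin{proof}
Apply Lemma~\ref{lem:generic} with $A=H$, $\epsilon=1/4$ and $f(v)=\norm{v_-}$, the norm of the negative part of $v$. Since $0\le f\le1$, the mean of $f$ is at least the mean of $f^2$, which is $1/2$. A unit vector with nonnegative coordinates has $f(v)=0$, and so $\norm{Hv}\ge1/(4a)$. As $e\ge0$ and $He=-HDv_0^\top$, we obtain $\norm e\le4a\norm{He}\le4a\norm{HD}$.
\end{proof}

\subsection{Computation of the complexity fixed point}

\begin{Proposition}\label{prop:fp}
For every $\kappa\in(0,1)$ there exist $\sigma_0,c,C>0$ such that, if $m\ge(1-c)n$ and $\sigma\le\sigma_0$, then $\P[\cF(\kappa^2\sigma^2n)]\ge1-Ce^{-cn}$. In particular $r^*(Ce^{-cn})\le\kappa^2\sigma^2n$.
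\end{Proposition}
\begin{proof}
Let $b$ be as in Proposition~\ref{prop:curv} and put $\kappa_1=\kappa/(48b)$. We condition on $w$ and assume that $\norm w^2\le4M$, which fails with probability at most $e^{-M/2}$. The coordinates of $\gamma$ are then i.i.d.\ centred Gaussian variables of variance at most $4$.

Write $\gamma=\gamma'+\gamma''$, where $\gamma'$ is $\gamma$ with its coordinates clipped to $[-T,T]$. Choose $T=T(\kappa)\ge1$ such that $\E(\gamma_l'')^2\le\kappa_1^2/4$. The map $\gamma\mapsto\norm{\gamma''}$ is $1$-Lipschitz, and the variables $\gamma_l'$ are symmetric and bounded. By Gaussian concentration and Hoeffding's inequality, with probability at least $1-Ce^{-cn}$,
\begin{equation}\label{eq:gamma}
\norm{\gamma''}\le\kappa_1\sqrt N,\qquad\Big|\sum_l\gamma_l'\Big|\le\kappa_1N .
\end{equation}

Let $\Pi$ be the projection onto $(\F w)^\perp$. Given $w$, the matrix $\Pi H$ is independent of $\gamma$. In an orthonormal basis of $(\F w)^\perp$, the matrix $A=\sqrt{m/(m-1)}\,\Pi H$ has the law required in Lemma~\ref{lem:generic}, with $m'=m-1$. Moreover $\norm{Av}\le2\norm{Hv}$ for all $v$.

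We condition also on $\gamma$, and apply the lemma with $\epsilon=\kappa_1/(2T)$ and
\[
f(v)=\frac1{2T}\sum_l\gamma_l'v_l^2 .
\]
This function is $1$-Lipschitz on the sphere, and $|\bar f|\le\epsilon$ by \eqref{eq:gamma}. By homogeneity, with probability at least $1-Ce^{-cn}$,
\[
\Big|\sum_l\gamma_l'v_l^2\Big|\le2\kappa_1\norm v^2+4Ta\norm{Hv}\,\norm v\qquad\text{for all }v\in\R^N .
\]
We sum this inequality over the columns $v$ of a matrix $D\in\cD$. Using $\norm{d_l}^2=2e_l$ and the Cauchy--Schwarz inequality, we get
\begin{align*}
2\sigma|\inr{\gamma',e}|&\le2\kappa_1\sigma\norm D^2+4Ta\sigma\norm{HD}\,\norm D\\
&\le\tfrac14\norm{HD}^2+\big(2\kappa_1+16T^2a^2\sigma\big)\sigma\norm D^2 .
\end{align*}
Take $\sigma_0=\kappa_1/(16T^2a^2)$, so that the last bracket is at most $3\kappa_1$. On $\cC(b)$ we have
\[
\norm D^2=2\sum_le_l\le2b\sqrt N\norm{HD},\qquad2\sigma|\inr{\gamma'',e}|\le2b\kappa_1\sigma\sqrt N\norm{HD}.
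\]
Since $8b\kappa_1\sqrt N\le\kappa\sqrt n/4$, it follows that for all $D\in\cD$,
\[
2\sigma|\inr{\gamma,e}|\le\tfrac14\norm{HD}^2+\tfrac14\kappa\sigma\sqrt n\,\norm{HD}.
\]
If $\norm{HD}^2\le r=\kappa^2\sigma^2n$, the right-hand side is at most $r/2$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:main}: application of Theorem~\ref{th:general}}

Let $b$ be as in Proposition~\ref{prop:curv} and let $\eta_1=\eta/6$. Choose $\kappa\le\kappa_0$ such that $C_0\sqrt\kappa\le\eta_1$. For $\sigma_0$ and $c$ small enough, Theorem~\ref{th:general} and Propositions~\ref{prop:curv} and~\ref{prop:fp} give
\[
\P[\text{bit $l$ is wrong}]\le\P[u_l\le\eta_1]+C\big(e^{-1/\sigma^2}+e^{-cn}\big).
\]
We have $\norm{H_l}^2\ge1-\eta_1$ with probability at least $1-e^{-cn}$. Given such an $H_l$, the variable $u_l$ is Gaussian with mean $\norm{H_l}^2$ and variance $\sigma^2\norm{H_l}^2$. Therefore
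\[
\P[u_l\le\eta_1\mid H_l]\le\exp\Big(-\frac{(\norm{H_l}^2-\eta_1)^2}{2\sigma^2\norm{H_l}^2}\Big)\le\exp\Big(-\frac{1-3\eta_1}{2\sigma^2}\Big).
\]
As $3\eta_1=\eta/2$, decreasing $\sigma_0$ absorbs the term $Ce^{-1/\sigma^2}$ and proves the theorem. \hfill$\square$

\medskip\noindent\textbf{Proof of Corollary~\ref{cor:main}.}
Let $Q$ be the standard Gaussian tail function. A receiver that knows all the other bits has error probability $\E Q(\norm{H_l}/\sigma)$ at best. This is at least $Q(1/\sigma)$, because $s\mapsto Q(\sqrt s)$ is convex. Together with Theorem~\ref{th:main}, this proves the first statement.

The second statement follows from Theorem~\ref{th:main}, applied with $\eta/4$, and a union bound over the $N$ bits.

For the third, recall that ML minimizes the probability of making at least one error. Flipping bit $l$ of $x^\star$ changes $\norm{y-Hx}^2$ by $4u_l$, so ML fails if some $u_l$ is negative. Take one bit in each symbol. Given $w$, the corresponding $n$ variables $u_l$ are independent. Fix a small $\eta_1>0$. With probability tending to one we have $\norm w\ge(1-\eta_1)\sqrt M$, and then
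\[
\P[u_l<0\mid w]\ge Q\Big(\frac{1+\eta_1}{(1-\eta_1)\sigma}\Big)-\P\big[\norm{H_l}^2>1+\eta_1\big]\ge n^{-1+\eta/4}
\]
for $n$ large. So the probability that no $u_l$ is negative is at most $\exp(-n^{\eta/4})+o(1)$. \hfill$\square$

\section{Annex: proofs of the two probabilistic lemmas}\label{sec:annex}

We use standard facts on nets, Gaussian matrices and concentration, all of which can be found in \cite{Ver}.

\subsection{Proof of Lemma~\ref{lem:cavity}}

We condition on $H'$ and define, for $z\in\F^m$,
\[
\Phi(z)=\E_{\tilde h}\,\cA\big(zv_0+\tilde h\,(0,\xi)\big),\qquad\tilde h\sim\cN(0,I_M/M).
\]
This function is concave and $2L$-Lipschitz, and $g(\xi)=\cA(B_w)-\Phi(-\sigma w)$.

For a fixed $z$, the maps $h\mapsto\cA(zv_0+h(0,\xi))$ and $h\mapsto\Phi(z\pm\alpha h)$ are $12L$-Lipschitz. The first has mean $\Phi(z)$. The other two have mean at most $\Phi(z)$, by Jensen's inequality. Put
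\[
t=146/\sigma^2,\qquad\epsilon_0=12L\sqrt{2t/M}.
\]
Since $L=13b\kappa\sigma\sqrt n$ and $M\ge n/2$, we have $2\epsilon_0\le C_1\kappa$. By Gaussian concentration, for each fixed $z$ the two inequalities
\begin{equation}\label{eq:ref}
\big|\cA(zv_0+h(0,\xi))-\Phi(z)\big|\le\epsilon_0,\qquad\Phi(z-\alpha h)\le\Phi(z)+\epsilon_0
\end{equation}
hold together with probability at least $1-3e^{-t}$.

We need \eqref{eq:ref} at the point $z=-\sigma w+\alpha h$, which depends on $h$, and we get it by a change of measure. Let $\P_0$ be the law under which $z\sim\cN(0,\sigma^2I_M)$ is independent of $h$. The true law of $(z,h)$ has density
\[
\Lambda=\exp\Big(\frac{\inr{z,\alpha h}}{\sigma^2}-\frac{\norm{\alpha h}^2}{2\sigma^2}\Big)
\]
with respect to $\P_0$. When $\norm h\le2$, we have $\E_0[\Lambda^2\mid h]=\exp(\norm{\alpha h}^2/\sigma^2)\le e^{144/\sigma^2}$. By the Cauchy--Schwarz inequality, the true probability that \eqref{eq:ref} fails is at most
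\[
e^{72/\sigma^2}\sqrt{3e^{-t}}+\P[\norm h>2]\le\sqrt3\,e^{-1/\sigma^2}+e^{-M/2}.
\]
At this point $z$, the second inequality of \eqref{eq:ref} reads $\Phi(-\sigma w)\le\Phi(z)+\epsilon_0$. The reverse inequality $\Phi(z)\le\Phi(-\sigma w)+\epsilon_0$ holds with probability at least $1-e^{-t}$, by concentration in $h$ given $w$.

Since $zv_0+h(0,\xi)=B_w+h(\alpha,\xi)$, these three inequalities give
\[
\big|\cA(B_w+h(\alpha,\xi))-\Phi(-\sigma w)\big|\le2\epsilon_0,
\]
which is \eqref{eq:cavity}. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:generic}}

Let $\epsilon_1=\epsilon_1(\epsilon)>0$ be small, let $k=\lceil\epsilon_1n\rceil$, and assume that $m'\ge(1-\epsilon_1/2)n$. Let $U\subset\F^n$ be spanned by the eigenvectors of $A^\herm A$ for its $k$ smallest eigenvalues. The kernel of $A$ has dimension less than $k$ and the nonzero eigenvalues are simple, so $U$ is almost surely well defined. By rotation invariance, it is a uniformly distributed subspace.

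\medskip\noindent\emph{The function $f$ is almost constant on $U$.} This is Milman's argument for Dvoretzky's theorem. Write $U=W\F^k$, with $W$ a Haar orthogonal or unitary matrix. The unit sphere of $\F^k$ has an $(\epsilon/2)$-net with at most $(5/\epsilon)^{\beta k}$ points. For each net point $p$, the vector $Wp$ is uniform on the unit sphere of $\R^N$. By L\'evy's inequality, $|f(Wp)-\bar f|>\epsilon/2$ has probability at most $2\exp(-c_1N\epsilon^2)$, with $c_1$ absolute. If $\epsilon_1$ is small enough, a union bound shows that $|f-\bar f|\le\epsilon$ on the unit sphere of $U$, with probability at least $1-Ce^{-cn}$.

\medskip\noindent\emph{The matrix $A$ is bounded below on $U^\perp$.} By the Courant--Fischer formula, the smallest singular value of $A$ on $U^\perp$ is at least that of the matrix $A_1$ formed by the first $n-k$ columns of $A$. We have $n-k\le(1-\epsilon_1/2)m'$. With probability at least $1-Ce^{-m'}$, the operator norm of $A_1$ is at most an absolute constant $K\ge1$.

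For a fixed unit vector $v$ and $\theta\in(0,1/2)$, the chi-square lower tail gives $\P[\norm{A_1v}\le2\theta]\le(4\theta)^{\beta m'}$. The unit sphere of $\F^{n-k}$ has a $(\theta/K)$-net with at most $(3K/\theta)^{\beta(n-k)}$ points. So the smallest singular value of $A_1$ is at least $\theta$, except with probability
\[
Ce^{-m'}+\big(12K\theta^{\epsilon_1/2}\big)^{\beta m'} .
\]
This is at most $Ce^{-cn}$ for a small enough $\theta=\theta(\epsilon)$.

\medskip\noindent\emph{Conclusion.} The matrix $A$ maps $U$ and $U^\perp$ to orthogonal subspaces, so $\norm{Av}\ge\theta\operatorname{dist}(v,U)$. A unit vector $v$ lies within distance $2\operatorname{dist}(v,U)$ of a unit vector of $U$. Hence $|f(v)-\bar f|\le\epsilon+2\norm{Av}/\theta$, and we take $a=2/\theta$. \hfill$\square$

\section{Conclusions and future work}

On Gaussian channels with at least as many outputs as inputs, SDR has the error exponent and the recovery threshold of maximum likelihood, even where the relaxation is not tight. The complexity fixed point plays two roles in the proof. It bounds the total error, and it bounds the influence of a single column on the localized program.

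Our results are first order: we do not identify the correction to $2\log n$, nor the bit error rate at a fixed signal-to-noise ratio. The proof also leaves open overloaded systems with $m/n\to\delta<1$, larger constellations, and non-Gaussian or correlated channels.

\end{document}
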